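\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[Separating Tur\'an densities by a single edge]
{Separating hypergraph Tur\'an densities by a single edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_t^{(k)}$ be the $k$-uniform hypergraph with $k+1$ vertices and $t$ edges.
Its Tur\'an density is unknown in almost all cases, which include the tetrahedron and the tetrahedron minus an edge.
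We prove that $\pi(H_t^{(k)})<\pi(H_{t+1}^{(k)})$ for all $2\leq t\leq k$.
This solves a problem of Liu, Sch\"ulke, Wang, Yang, and Zhang, and it shows that $\pi(K_{k+1}^{(k)-})<\pi(K_{k+1}^{(k)})$ in every uniformity.
For $t\geq4$, we show that the gap is at least an inverse polynomial in $k$.
We also separate cliques of different uniformities by proving that $\pi(K_\ell^{(k)})<\pi(K_{\ell+1}^{(k+1)})$ for all $\ell>k\geq2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How dense can a large hypergraph be if it avoids a fixed hypergraph $F$?
This question of Tur\'an~\cite{Turan41} is one of the oldest in extremal combinatorics.
A \emph{$k$-graph} $H=(V,E)$ is a set $V$ of vertices together with a family $E$ of $k$-subsets of $V$, called edges.
It is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$.
We write $\ex(n,F)$ for the largest number of edges of an $F$-free $k$-graph on $n$ vertices.
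The ratio $\ex(n,F)/\binom nk$ is non-increasing in $n$ by~\cite{KNS64}, and its limit
\[
  \pi(F)=\lim_{n\to\infty}\frac{\ex(n,F)}{\binom nk}
\]
is the \emph{Tur\'an density} of $F$.

For graphs, $\pi(F)$ is determined by the chromatic number of $F$.
For $k\geq3$, even the smallest cases are open; see the surveys~\cite{Keevash11,Sidorenko95}.
Write $K_\ell^{(k)}$ for the complete $k$-graph on $\ell$ vertices and $K_\ell^{(k)-}$ for the $k$-graph obtained from it by deleting an edge.
Neither $\pi(K_4^{(3)})$ nor $\pi(K_4^{(3)-})$ is known, and Ma and Zhao~\cite{MZ26} recently disproved Tur\'an's conjecture on $\pi(K_\ell^{(3)})$ for every $\ell\geq5$.

The first non-trivial forbidden $k$-graphs have $k+1$ vertices.
Such a $k$-graph is determined up to isomorphism by its number $t$ of edges, and we denote it by $H_t^{(k)}$.
Thus $H_k^{(k)}=K_{k+1}^{(k)-}$ and $H_{k+1}^{(k)}=K_{k+1}^{(k)}$.
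We have $\pi(H_2^{(k)})=0$, and a classical bound states that
\begin{equation}\label{eq:upper}
  \pi(H_t^{(k)})\leq\frac{t-2}{k}\qquad\text{for }3\leq t\leq k+1;
\end{equation}
see~\cite[Corollary~3.9]{MT21} for a proof.
Gunderson and Semeraro~\cite{GS17} showed that equality holds for $H_3^{(4)}$.
Lower bounds for general $k$ were given by Sidorenko~\cite{Sidorenko24} and, for $t=k+1$, by Pikhurko~\cite{Pikhurko25} and by Gao, Kuang, Pikhurko, and Wang~\cite{GKPW26}.
Pikhurko, Yang, and Zhu~\cite{PYZ26}, and independently Pickhardt (see~\cite{PYZ26}), proved that~\eqref{eq:upper} is tight up to a constant factor.
For large $k$, these estimates are too coarse to distinguish consecutive values of $t\geq3$.
For instance, when $t\sim k/2$, the bounds in~\cite{PYZ26} leave a window of order $k^{-1/2}$, whereas the average gap between consecutive densities is at most $1/k$.

Liu, Sch\"ulke, Wang, Yang, and Zhang~\cite{LSWYZ24} showed that Tur\'an densities can often be separated without estimating them.
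For $\ell>k\geq3$, they proved $\pi(K_\ell^{(k)})<\pi(K_{\ell+1}^{(k)})$.
They also proved $\pi(H_t^{(k)})<\pi(H_{t+2}^{(k)})$ and asked whether one additional edge is enough.

\begin{question}[{\cite[Problem~4.2]{LSWYZ24}}]\label{q:main}
Does $\pi(H_t^{(k)})<\pi(H_{t+1}^{(k)})$ hold whenever $3\leq t\leq k$?
\end{question}

Our main result answers this question in full.

\begin{theorem}\label{thm:main}
For all $2\leq t\leq k$, we have $\pi(H_t^{(k)})<\pi(H_{t+1}^{(k)})$.
\end{theorem}

Hence a $k$-graph with $k+1$ vertices and at least two edges is determined, among all such $k$-graphs, by its Tur\'an density.
The case $t=k$ reads as follows.

\begin{cor}\label{cor:simplex}
For every $k\geq2$, we have $\pi(K_{k+1}^{(k)-})<\pi(K_{k+1}^{(k)})$.
\end{cor}

For $t\geq4$, our proof gives a gap that is polynomial in $1/k$, uniformly in $t$.

\begin{theorem}\label{thm:gap}
For all $4\leq t\leq k$, we have
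\[
  \pi(H_{t+1}^{(k)})-\pi(H_t^{(k)})\geq\frac{(k-t+2)^2}{(t-1)^2(t-2)k^5}\geq\frac{4}{k^8}.
\]
In particular, the gap is $\Omega(k^{-3})$ for every fixed $t\geq4$.
\end{theorem}

Our last result concerns cliques of all sizes.
It is known that $\pi(K_\ell^{(k)})\leq\pi(K_{\ell+1}^{(k+1)})$; see~\cite{Sidorenko95}.
We show that equality never holds.

\begin{theorem}\label{thm:diagonal}
For all $\ell>k\geq2$, we have $\pi(K_\ell^{(k)})<\pi(K_{\ell+1}^{(k+1)})$.
\end{theorem}

Together with~\cite{LSWYZ24}, this shows that $\pi(K_{k+s}^{(k)})$ is strictly increasing in each of $k\geq2$ and $s\geq1$.

Let us explain the difficulty in Question~\ref{q:main}.
The argument in~\cite{LSWYZ24} adds a complete $k$-partite $k$-graph to an extremal one, so that every $(k+1)$-set gains at most two edges.
No other choice of added edges can reduce two to one, because $\pi(H_2^{(k)})=0$.
We therefore add only a sparse set of edges to a finite $k$-graph and then blow it up.
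Such a strategy was used by Frankl and R\"odl~\cite{FR84} to construct non-jumps, and sparse additions are used in~\cite[Proposition~2.1]{LSWYZ24} to compare Tur\'an numbers.

On $N$ vertices, a partial Steiner system adds density at most about $1/N$.
The blow-up, however, loses a fraction of about $\binom k2/N$ of the density, because $k$-sets containing two copies of the same vertex are not edges.
For $t\geq4$, we recover this loss up to $O(N^{-2})$ by letting the second copy play the role of one fixed extra vertex.
For $t=3$, we use Ramsey's theorem to add far more edges than a Steiner system has.

Section~\ref{sec:gap} contains the proof of Theorem~\ref{thm:gap}.
In Section~\ref{sec:three}, we treat $t=3$ and complete the proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:diagonal} is proved in Section~\ref{sec:diagonal}, and we close with an application and open problems in Section~\ref{sec:remarks}.

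\subsection*{Notation}
We write $[N]=\{1,\dots,N\}$ and let $V^{(j)}$ be the family of $j$-subsets of $V$.
For a set $X$, we abbreviate $X\cup\{v\}$ to $X+v$ and $X\setminus\{v\}$ to $X-v$.
The sets $X-v$ with $v\in X$ are the \emph{faces} of $X$.
For a $k$-graph $H$, let $e(H)$ be its number of edges and let $e_H(X)$ be the number of edges contained in $X$.
If $H$ has $n$ vertices, its \emph{density} is $e(H)/\binom nk$.
Note that $H$ is $H_t^{(k)}$-free if and only if $e_H(X)\leq t-1$ for every $(k+1)$-set $X$.

\section{Proof of the main result for \texorpdfstring{$t\geq4$}{t at least 4}}\label{sec:gap}

Throughout this section, let $4\leq t\leq k$.
The following construction turns a finite $H_t^{(k)}$-free $k$-graph into arbitrarily large $H_{t+1}^{(k)}$-free ones.

\begin{constr}\label{con:twins}
Let $N\geq k$ and let $G$ be an $H_t^{(k)}$-free $k$-graph on $[N]\cup\{z\}$, where $z\notin[N]$.
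Let
\[
  L=\{S\in[N]^{(k-1)}:S+z\in E(G)\}
\]
be the link of $z$.
Call $f\in[N]^{(k)}$ \emph{slack} if
\[
  f\notin E(G)\qquad\text{and}\qquad e_G(f+z)\leq t-2.
\]
Partition the slack sets into $N$ classes according to the sum of their elements modulo $N$, and let $R$ be a largest class.

For $n\in\mathbb N$ and $X\subseteq[N]\times[n]$, let $\overline X\subseteq[N]$ be the set of first coordinates that occur in $X$.
Define a $k$-graph $G^*$ on $[N]\times[n]$ by declaring a $k$-set $Y$ to be an edge if
\begin{itemize}
  \item $|\overline Y|=k$ and $\overline Y\in E(G)\cup R$, or
  \item $|\overline Y|=k-1$ and $\overline Y\in L$.
\end{itemize}
\end{constr}

The choice of $R$ follows Graham and Sloane~\cite{GS80}.
Distinct faces of a $(k+1)$-subset of $[N]$ have distinct sums modulo $N$, so at most one of them lies in $R$.

\begin{lemma}\label{lem:free}
The $k$-graph $G^*$ is $H_{t+1}^{(k)}$-free.
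\end{lemma}

\begin{proof}
Call two vertices of $G^*$ \emph{twins} if they have the same first coordinate.
Let $X$ be a set of $k+1$ vertices.
We show that $e_{G^*}(X)\leq t$.

Suppose first that $|\overline X|=k+1$.
Then the faces of $X$ correspond bijectively to those of $\overline X$.
At most $t-1$ of the latter are edges of $G$, and at most one lies in $R$.

Suppose next that $|\overline X|=k$.
Then $X$ contains exactly one pair of twins, say with first coordinate $u$.
The two faces obtained by removing one of these twins project to $\overline X$.
The other $k-1$ faces project to the distinct sets $\overline X-w$ with $w\in\overline X-u$.
Let $d$ be the number of faces of $\overline X$ that lie in $L$.
If $\overline X\notin E(G)\cup R$, then
\[
  e_{G^*}(X)\leq d=e_G(\overline X+z)\leq t-1.
\]
If $\overline X\in E(G)$, then $d=e_G(\overline X+z)-1\leq t-2$.
If $\overline X\in R$, then $d=e_G(\overline X+z)\leq t-2$, since $\overline X$ is slack.
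In both of these cases, $e_{G^*}(X)\leq d+2\leq t$.

Finally, suppose that $|\overline X|\leq k-1$.
Every edge of $G^*$ has at least $k-1$ distinct first coordinates.
So $X-v$ can be an edge only if $|\overline X|=k-1$ and $v$ has a twin in $X$.
If $|\overline X|=k-1$, then the vertices that have a twin in $X$ form either one triple or two pairs.
Hence $e_{G^*}(X)\leq4\leq t$.
\end{proof}

The last case is the only place where the construction needs $t\geq4$.
Next we show that a random sample from an extremal $k$-graph has many slack sets.
Put
\[
  p=\pi(H_t^{(k)})\qquad\text{and}\qquad q=\frac{k-t+2}{k(t-1)}.
\]
For $G$ as in Construction~\ref{con:twins}, let $\alpha(G)$ be the proportion of edges in $[N]^{(k)}$, let $\beta(G)=|L|/\binom N{k-1}$, and let $\gamma(G)$ be the proportion of slack sets in $[N]^{(k)}$.

\begin{lemma}\label{lem:sample}
For all $N\geq k$ and $\varepsilon>0$, there is a random $H_t^{(k)}$-free $k$-graph $G$ on $[N]\cup\{z\}$ such that
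\[
  \mathbb E\,\alpha(G)\geq p,\qquad
  \mathbb E\,\beta(G)\geq p,\qquad
  \mathbb E\,\gamma(G)\geq q-\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $H$ be an $H_t^{(k)}$-free $k$-graph with $M>N$ vertices and $\ex(M,H_t^{(k)})$ edges.
Its density $p_M$ is at least $p$ and tends to $p$ as $M\to\infty$.
Choose an injection $\varphi\colon[N]\cup\{z\}\to V(H)$ uniformly at random, and let $f\in E(G)$ if and only if $\varphi(f)\in E(H)$.
Then $G$ is $H_t^{(k)}$-free and $\mathbb E\,\alpha(G)=\mathbb E\,\beta(G)=p_M$.

Fix $f\in[N]^{(k)}$ and put $c=e_G(f+z)$.
We have $c\leq t-1$ and $\mathbb E\,c=(k+1)p_M$.
Given the set $\varphi(f+z)$, the set $\varphi(f)$ is a uniformly random face of it.
Therefore the conditional probability that $f$ is slack equals $1-\frac c{k+1}$ if $c\leq t-2$, and it equals $0$ if $c=t-1$.
In both cases, it is at least $1-\frac c{t-1}$.
Consequently,
\[
  \mathbb E\,\gamma(G)\geq1-\frac{(k+1)p_M}{t-1}.
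\]
By~\eqref{eq:upper}, the limit of the right-hand side as $M\to\infty$ is at least
\[
  1-\frac{(k+1)(t-2)}{k(t-1)}=q.
\]
The lemma follows by taking $M$ large.
\end{proof}

It remains to compute the density of $G^*$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $N\geq2k^2$.
Let $P_j$ be the probability that $k$ independent uniform elements of $[N]$ take exactly $j$ distinct values.
Conditioned on this event, the set of values is uniform in $[N]^{(j)}$.
A union bound gives
\begin{equation}\label{eq:P1}
  P_k\geq1-\binom k2\frac1N\geq\frac34.
\end{equation}
If at most $k-2$ values occur, then there are two distinct pairs of indices such that the values agree on each pair.
For two given distinct pairs, overlapping or not, this has probability $N^{-2}$.
Hence
\begin{equation}\label{eq:P2}
  P_k+P_{k-1}\geq1-\binom{\binom k2}{2}\frac1{N^2}\geq1-\frac{k^4}{8N^2}.
\end{equation}

Let $G$ be as in Construction~\ref{con:twins}.
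We have $|R|\geq\gamma(G)\binom Nk/N$ and $R\cap E(G)=\varnothing$.
Letting $n\to\infty$ in the construction, we obtain from Lemma~\ref{lem:free} that
\[
  \pi(H_{t+1}^{(k)})\geq P_k\Big(\alpha(G)+\frac{\gamma(G)}N\Big)+P_{k-1}\beta(G).
\]
Take the expectation over the random $k$-graph from Lemma~\ref{lem:sample} and let $\varepsilon\to0$.
With $A=(t-2)k^3$, the inequalities~\eqref{eq:P1}, \eqref{eq:P2}, and~\eqref{eq:upper} yield
\begin{equation}\label{eq:gain}
  \pi(H_{t+1}^{(k)})-p\geq\frac{3q}{4N}-\frac{pk^4}{8N^2}\geq\frac{3q}{4N}-\frac A{8N^2}.
\end{equation}

Now choose $N=\lceil A/(3q)\rceil$.
As $q\leq1/3$, we have $N\geq A\geq2k^2$, as required.
As $A/q\geq24$, we also have $N\leq3A/(8q)$.
So the right-hand side of~\eqref{eq:gain} is at least
\[
  \frac{3q}{8N}\geq\frac{q^2}A=\frac{(k-t+2)^2}{(t-1)^2(t-2)k^5}.
\]
Since $t\leq k$, this is at least $4k^{-8}$.
\end{proof}

\section{The case \texorpdfstring{$t=3$}{t=3}}\label{sec:three}

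For $t=3$, Construction~\ref{con:twins} fails, because a set with two pairs of twins may span four edges.
We use an ordinary blow-up instead and add enough edges to pay for its loss.
The following lemma is standard.

\begin{lemma}\label{lem:blowup}
For $n\geq k$ and $3\leq t\leq k+1$, we have $\pi(H_t^{(k)})\geq k!\,\ex(n,H_t^{(k)})/n^k$.
\end{lemma}

\begin{proof}
Take an extremal $k$-graph $G$ on $n$ vertices.
Replace each vertex by a class of $s$ vertices and each edge by the corresponding complete $k$-partite $k$-graph.
Since $t\geq3$, any two vertices of $H_t^{(k)}$ lie in a common edge.
So a copy of $H_t^{(k)}$ in the blow-up would use $k+1$ distinct classes and give a copy in $G$.
As $s\to\infty$, the density of the blow-up tends to $k!\,e(G)/n^k$.
\end{proof}

An \emph{$m$-box} is a tuple $(W_1,\dots,W_k)$ of pairwise disjoint vertex sets of size $m$.
Its \emph{transversals} are the $m^k$ sets consisting of one vertex from each $W_i$.
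Its \emph{shadow} consists of the $km^{k-1}$ faces of its transversals.
For distinct $i,j\in[k]$, a $k$-set has \emph{type $(i,j)$} if it has two vertices in $W_i$, none in $W_j$, and one in each of the other parts.
A box is \emph{clean} in a $k$-graph $G$ if no transversal and no set of any type $(i,j)$ is an edge of $G$.

We find clean boxes using two classical results.
The first is due to Erd\H os~\cite{Erdos64}, and the second is the product Ramsey theorem (see~\cite[Section~5.1]{GRS90}).

\begin{theorem}\label{thm:erdos}
For all $k,M\in\mathbb N$, all $\delta>0$, and all sufficiently large $n$, every family of at least $\delta\binom nk$ sets in $[n]^{(k)}$ contains all transversals of some $M$-box.
\end{theorem}

\begin{theorem}\label{thm:ramsey}
For all $m\in\mathbb N$ and all integers $a_1,\dots,a_k\geq0$, there is $M\in\mathbb N$ with the following property.
If $|U_1|,\dots,|U_k|\geq M$, then for every $2$-colouring of $U_1^{(a_1)}\times\dots\times U_k^{(a_k)}$ there are $m$-sets $W_i\subseteq U_i$ such that $W_1^{(a_1)}\times\dots\times W_k^{(a_k)}$ is monochromatic.
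\end{theorem}

The key point of the next lemma is that the proportion $1/(4k)$ does not depend on $m$.

\begin{lemma}\label{lem:packing}
Let $k,m\geq3$ and let $n$ be sufficiently large in terms of $k$ and $m$.
In every $H_3^{(k)}$-free $k$-graph $G$ on $[n]$, there is a family of clean $m$-boxes whose shadows are pairwise disjoint and together contain more than $\frac1{4k}\binom n{k-1}$ sets.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be a maximal family of clean $m$-boxes with pairwise disjoint shadows, and let $\mathcal S$ be the union of these shadows.
Suppose that $|\mathcal S|\leq\frac1{4k}\binom n{k-1}$.
Then the number of $k$-sets with a face in $\mathcal S$ is at most
\[
  (n-k+1)|\mathcal S|\leq\frac14\binom nk.
\]
Every $(k+1)$-set spans at most two edges, so by averaging $G$ has density at most $\frac2{k+1}\leq\frac12$.
Hence at least $\frac14\binom nk$ of the $k$-sets are non-edges with no face in $\mathcal S$.

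Let $M$ be large in terms of $k$ and $m$.
By Theorem~\ref{thm:erdos}, there is an $M$-box whose transversals are non-edges and whose shadow is disjoint from $\mathcal S$.
Apply Theorem~\ref{thm:ramsey} successively to each of the $k(k-1)$ types, colouring a set according to whether it is an edge of $G$.
This shrinks the box to an $m$-box $(W_1,\dots,W_k)$ in which, for each $(i,j)$, either all sets of type $(i,j)$ are edges or none is.

Suppose that all sets of type $(i,j)$ are edges.
Choose three vertices from $W_i$ and one from each $W_h$ with $h\notin\{i,j\}$.
These $k+1$ vertices span three edges, which is impossible.
So $(W_1,\dots,W_k)$ is clean.
Its shadow is disjoint from $\mathcal S$, contradicting the maximality of $\mathcal B$.
\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t\geq4$, apply Theorem~\ref{thm:gap}.
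For $t=2$, Lemma~\ref{lem:blowup} with $n=k$ gives $\pi(H_3^{(k)})\geq k!/k^k>0=\pi(H_2^{(k)})$.
So let $t=3$ and $k\geq3$.

Put $p=\pi(H_3^{(k)})$ and $m=2k^3$, and let $n$ be large.
Let $G$ be an $H_3^{(k)}$-free $k$-graph on $[n]$ with $\ex(n,H_3^{(k)})\geq p\binom nk$ edges.
Take a family $\mathcal B$ of boxes as in Lemma~\ref{lem:packing}, and obtain $G^+$ from $G$ by adding all transversals of all boxes in $\mathcal B$.
We call the added edges \emph{new}.
The boxes are clean and have disjoint shadows, so the number of new edges is
\begin{equation}\label{eq:new}
  |\mathcal B|m^k=\frac mk\cdot|\mathcal B|km^{k-1}>\frac m{4k^2}\binom n{k-1}=\frac k2\binom n{k-1}.
\end{equation}

We claim that $G^+$ is $H_4^{(k)}$-free.
Let $X$ be a $(k+1)$-set.
If $X$ contains at most one new edge, then $e_{G^+}(X)\leq3$.
Otherwise, two new edges in $X$ share a face, so they are transversals of the same box $B=(W_1,\dots,W_k)$.
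Their union is $X$, so $X$ has two vertices in some $W_i$ and one in each of the other parts.
Each of the remaining $k-1$ faces of $X$ has type $(i,j)$ for some $j$.
Such a face is not an edge of $G$, because $B$ is clean.
It is not a transversal of $B$, and it is not a transversal of another box in $\mathcal B$, because it shares a face with a transversal of $B$.
Thus $e_{G^+}(X)=2$, which proves the claim.

By Lemma~\ref{lem:blowup} and~\eqref{eq:new},
\[
  \pi(H_4^{(k)})\geq\frac{k!}{n^k}\bigg(p\binom nk+\frac k2\binom n{k-1}\bigg)
  =p+\frac1n\bigg(\frac{k^2}2-p\binom k2\bigg)+O_k(n^{-2}).
\]
The coefficient of $1/n$ is at least $k/2$.
So the right-hand side exceeds $p$ when $n$ is sufficiently large.
\end{proof}

\section{Cliques of different uniformities}\label{sec:diagonal}

The usual proof of $\pi(K_\ell^{(k)})\leq\pi(K_{\ell+1}^{(k+1)})$ orders the vertices and ignores the first vertex of each $(k+1)$-set.
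We improve this construction on a short final segment $W$ of the order.
As in~\cite{LSWYZ24}, we trade the edges inside $W$ for edges with exactly one vertex outside $W$.

\begin{constr}\label{con:lift}
Let $G$ be a $K_\ell^{(k)}$-free $k$-graph on a linearly ordered set $V$, and let $W$ be a final segment of $V$.
For $T\in V^{(k)}$ and $x\in V\setminus T$, call the pair $(T,x)$ \emph{good} if $T\notin E(G)$ and some other face of $T+x$ is also not an edge of $G$.
Let $\widehat G$ be the $(k+1)$-graph on $V$ with the following edges:
\begin{itemize}
  \item the \emph{old} edges, which are the $(k+1)$-sets $X\not\subseteq W$ with $X-\min X\in E(G)$;
  \item the \emph{new} edges, which are the sets $T+x$ with $T\subseteq W$, $x\notin W$, and $(T,x)$ good.
\end{itemize}
\end{constr}

If $T\subseteq W$ is a non-edge of $G$ and $x\notin W$, then $x=\min(T+x)$, so $T+x$ is not an old edge.
In particular, no edge is both old and new.

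\begin{lemma}\label{lem:lift}
For $\ell>k$, the $(k+1)$-graph $\widehat G$ is $K_{\ell+1}^{(k+1)}$-free.
\end{lemma}

\begin{proof}
Suppose that $S$ is a clique of size $\ell+1$ in $\widehat G$, and let $x=\min S$.
If all edges in $S$ were old, then $S-x$ would be a clique of size $\ell$ in $G$.
So $S$ contains a new edge, whose intersection $T$ with $W$ is a non-edge of $G$.
No edge of $\widehat G$ lies inside $W$, and hence $S\cap W=T$.

It follows that $|S\setminus W|=\ell+1-k\geq2$ and $x\notin W$.
Choose $y\in S\setminus W$ with $y\neq x$.
The edge $T+y$ is not old, so $(T,y)$ is good.
Thus $T+y$ has a face $T'\notin E(G)$ that contains $y$.
The set $T'+x$ is not an old edge, since its first vertex is $x$.
It is not a new edge, since it has two vertices outside $W$.
This contradicts the choice of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
Let $p=\pi(K_\ell^{(k)})$.
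Averaging over $\ell$-sets gives $p\leq1-\binom\ell k^{-1}<1$.
Put $w=(1-p)^2/2$, so that $0<w\leq1/2$.
Let $G$ be a $K_\ell^{(k)}$-free $k$-graph with $n$ vertices and $\ex(n,K_\ell^{(k)})$ edges, where $n\to\infty$.

We first count good pairs.
For a $(k-1)$-set $S$, let $d(S)$ be the number of non-edges of $G$ that contain $S$.
The average of $d(S)$ is $(1-p+o(1))n$.
By convexity, the number of ordered pairs $(T,T')$ of non-edges with $|T\cap T'|=k-1$ is
\[
  \sum_Sd(S)\big(d(S)-1\big)\geq\big(2w-o(1)\big)\frac{n^{k+1}}{(k-1)!}.
\]
Each such pair gives a good pair $(T,x)$ with $\{x\}=T'\setminus T$, and each good pair arises at most $k$ times.
So there are at least $\big(2(k+1)w-o(1)\big)\binom n{k+1}$ good pairs.

Now order the vertices uniformly at random, let $W$ consist of the last $\lfloor wn\rfloor$ vertices, and form $\widehat G$.
The first vertex of a fixed $(k+1)$-set $X$ is uniform in $X$.
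So the expected proportion of $(k+1)$-sets $X$ with $X-\min X\in E(G)$ equals the density of $G$.
Hence the expected density of the old edges is at least $p-w^{k+1}-o(1)$.
Each good pair gives a new edge with probability $w^k(1-w)+o(1)$, and distinct pairs give distinct edges.
By Lemma~\ref{lem:lift}, we conclude that
\[
  \pi(K_{\ell+1}^{(k+1)})\geq p-w^{k+1}+2(k+1)(1-w)w^{k+1}\geq p+kw^{k+1}>p.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Separation by a single edge has a consequence in anti-Ramsey theory.
Let $\mathrm{ar}(n,2F)$ be the least $c$ such that every edge-colouring of $K_n^{(k)}$ that uses $c$ colours contains two vertex-disjoint copies of $F$ whose edges all have distinct colours.
Deng, Hou, Liu, and Yang~\cite{DHLY24} proved that $\mathrm{ar}(n,2F)=\ex(n,F)+2$ for large $n$, provided that the family of all $F-e$ with $e\in E(F)$ has smaller Tur\'an density than $F$.
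The cliques of uniformity at least three on their list of examples are $K_4^{(3)}$ and $K_5^{(4)}$.
By Theorem~\ref{thm:main}, the identity holds for every $F=H_t^{(k)}$ with $3\leq t\leq k+1$, and in particular for every $K_{k+1}^{(k)}$.

Our proof of Theorem~\ref{thm:main} relies on the fact that any two edges on $k+1$ vertices share a face.
This fails on larger vertex sets.
We have not extended Corollary~\ref{cor:simplex} to all cliques, and we have not settled the other problem posed in~\cite{LSWYZ24}, which is the second inequality below.

\begin{problem}
Is it true that $\pi(K_\ell^{(k)-})<\pi(K_\ell^{(k)})<\pi(K_{\ell+1}^{(k)-})$ for all $\ell>k\geq3$?
\end{problem}

By~\eqref{eq:upper}, the $k-1$ gaps in Theorem~\ref{thm:main} sum to at most $(k-1)/k$.
So no lower bound valid for all $t$ can exceed $1/k$.
We do not expect the exponents in Theorem~\ref{thm:gap} to be optimal, and for $t=3$ our argument gives no polynomial bound.

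\begin{problem}
Is there an absolute constant $c>0$ such that $\pi(H_{t+1}^{(k)})-\pi(H_t^{(k)})\geq c/k$ for all $3\leq t\leq k$?
\end{problem}

\end{document}
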